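\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\dgl}{\mathrm{gl}}
\newcommand{\dsp}{\mathrm{sp}}
\newcommand{\dor}{\mathrm{o}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oW}{\overline{W}}
\newcommand{\fm}{\mathfrak{m}}
\theoremstyle{plain}
\newtheorem{MainTheo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Grassmann embeddings of polar Grassmannians\\ of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
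\maketitle

\begin{abstract}
We compute the dimension of the Grassmann embedding of the geometry of totally singular flags of any type $J\subseteq\{1,\dots,n\}$, for a possibly degenerate Hermitian, alternating or quadratic form of reduced Witt index $n$ over any field. The case $|J|=1$ is a theorem of Cardinali, Giuzzi and Pasini. The answer is a determinant of binomial coefficients. It fails in exactly two families of non-projective embeddings, defined over $\FF_2$ and $\FF_3$. We also extend the formulas to higher degrees, and prove that the Weyl-like embedding of an orthogonal $k$-Grassmannian has dimension exactly $\binom Nk$.
\end{abstract}

\section{Introduction}

Let $\eta$ be a Hermitian, alternating or quadratic form on a vector space $V$ of finite dimension $N$ over a field $\FF$. If $\eta$ is quadratic we also call it $Q$ and write $B$ for its bilinearization; otherwise $B:=\eta$. A Hermitian form is $\sigma$-semilinear in its first argument, and $\FF_0$ is the fixed field of the involution $\sigma$. The radical $R$ consists of the singular vectors orthogonal to all of $V$. The space $V$ is the orthogonal sum of $n$ hyperbolic planes, an anisotropic subspace of dimension $d_0$, and $R$, whose dimension is $d$. As in \cite{CGP}, we call $n$ the \emph{reduced Witt index}, call $d_0$ and $d$ the \emph{anisotropic} and \emph{singular defects}, and assume $n\geq2$.

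Let $\emptyset\neq J\subseteq\{1,\dots,n\}$. The points of the \emph{polar $J$-Grassmannian} $\cP_J$ are the flags $(X_j)_{j\in J}$ of totally singular subspaces with $\dim X_j=j$. A line is obtained by moving one member $X_j$ along a line of the usual polar $j$-Grassmannian while the other members stay fixed.

\begin{definition}
Let $\lambda$ be a partition whose diagram has columns of lengths $n\geq k_1\geq\dots\geq k_s\geq1$. Let $m_j$ be the number of columns of length $j$, so that the parts of $\lambda$ are $\lambda_j=m_j+m_{j+1}+\cdots$, and put $J=\{k_1,\dots,k_s\}$. Define
\[\textstyle\varepsilon_\lambda:\cP_J\to\PG\bigl(\bigwedge^{k_1}V\otimes\dots\otimes\bigwedge^{k_s}V\bigr),\qquad (X_j)_{j\in J}\mapsto\bigwedge^{k_1}X_{k_1}\otimes\dots\otimes\bigwedge^{k_s}X_{k_s}.\]
We write $\dim(\varepsilon_\lambda)$ for the vector dimension of the span of the image. If the $k_i$ are distinct, then $\varepsilon_J:=\varepsilon_\lambda$ is the \emph{Grassmann embedding} of $\cP_J$.
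\end{definition}

For $J=\{k\}$ this is the Pl\"ucker embedding $\varepsilon_k$. The map $\varepsilon_J$ is \emph{projective}, that is, it sends lines onto lines, as soon as every $\varepsilon_j$ with $j\in J$ is. This happens for instance when $n\notin J$. In general, $\dim(\varepsilon_\lambda)$ is the value at $(m_j)_{j\in J}$ of the Hilbert function of the point set of $\cP_J$ in $\prod_{j\in J}\PG(\bigwedge^jV)$.

Our results are expressed by three $s\times s$ determinants, where $\binom Nr=0$ for $r<0$:
\begin{align*}
\dgl_\lambda(N)&:=\det\left[\binom N{k_i-i+j}\right],\\
\dsp_\lambda(N)&:=\det\left[\binom N{k_i-i+j}-\binom N{k_i-i-j}\right],\\
\dor_\lambda(N)&:=\frac12\det\left[\binom N{k_i-i+j}+\binom N{k_i-i-j+2}\right].
\end{align*}
They are the dimensions of the irreducible modules labelled by $\lambda$ for the complex groups $\mathrm{GL}_N$, $\mathrm{Sp}_N$ (when $N$ is even) and $\mathrm O_N$; see \cite[\S24.2]{FH}. For the empty partition we give them the value $1$.

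\subsection{A survey of known results}

The main theorem of Cardinali, Giuzzi and Pasini \cite[Theorem 1]{CGP} is the case of one column. For $k\leq n$, any field and any defects, it states that $\dim(\varepsilon_k)=\binom Nk-\binom N{k-2}$ if $\eta$ is alternating, or quadratic in characteristic $2$, and that $\dim(\varepsilon_k)=\binom Nk$ otherwise. It extends results on non-degenerate forms in \cite{PS,DB09,DB10,BC,CP}.

For $k<n$ and a quadratic form which stays non-degenerate over the algebraic closure, the same paper constructs a \emph{Weyl-like} embedding $e^W_k$ covering $\varepsilon_k$. In characteristic $2$, for $k>1$ and $d_0>1$, its dimension is only estimated there:
\begin{equation}\label{old}
\binom Nk-\binom N{k-2}\leq\dim(e_k^W)\leq\binom Nk+\bigl(|\widehat\FF:\FF|-1\bigr)\binom N{k-2},
\end{equation}
where $\widehat\FF$ is a splitting field of the form. Later work such as \cite{CGP2,Pas} deals with generation and universality, which we do not consider.

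For several columns, part of the picture is classical. Suppose that $\eta$ is non-degenerate and is not a quadratic form in characteristic $2$. Over an algebraically closed field the span of the image of $\varepsilon_\lambda$ is then a Weyl module, by the one-column case and \cite{RR}; for alternating forms see also \cite{DC}. For a finite group of Lie type, a Weyl module of restricted highest weight is generated by a highest weight vector. This goes back to Wong \cite{Wong}, and it can also be deduced from the irreducibility of the Steinberg module \cite{St}. Embeddings of flag geometries in Weyl modules are studied by Blok \cite{Blok}. Complex alternating forms with $d=1$ are treated by Proctor \cite{Pr} and Mihai \cite{Mi}.

These results do not cover quadratic forms in characteristic $2$, where the span is in general a proper quotient of the orthogonal Weyl module. Nor do they cover degenerate forms over small fields. To our knowledge these cases have not been settled for $|J|>1$.

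\subsection{The main results of this paper}

\begin{MainTheo}\label{T1}
Let $\FF$, $d_0$ and $d$ be arbitrary, let $\emptyset\ne J\subseteq\{1,\dots,n\}$, and let $\lambda$ have one column of length $j$ for each $j\in J$. Outside the cases {\rm(a)} and {\rm(b)} below, the following hold.
\begin{enumerate}
\item If $\eta$ is Hermitian then $\dim(\varepsilon_J)=\dgl_\lambda(N)$.
\item If $\eta$ is alternating then $\dim(\varepsilon_J)=\dsp_\lambda(N)$.
\item If $\eta$ is quadratic then $\dim(\varepsilon_J)=\dor_\lambda(N)$ for $\ch(\FF)\neq2$, and $\dim(\varepsilon_J)=\dsp_\lambda(N)$ for $\ch(\FF)=2$. In the latter case the $J$-Grassmannians of $Q$ and of $B$ span the same subspace.
\end{enumerate}
The exceptional cases, in which $\dim(\varepsilon_J)$ is always strictly smaller than the value above, are:
\begin{itemize}
\item[\rm(a)] $\eta$ is quadratic, $\FF=\FF_2$, $d_0\leq1$, $n\in J$ and $|J|\geq2$;
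\item[\rm(b)] $\eta$ is quadratic, $\FF=\FF_3$, $d_0=0$, $n\geq3$ and $\{n-1,n\}\subseteq J$.
\end{itemize}
\end{MainTheo}

For example, if $N=8$ and $J=\{1,3\}$ then $\dgl_\lambda$, $\dsp_\lambda$ and $\dor_\lambda$ equal $378$, $315$ and $350$. No projective embedding is exceptional.

We obtain Theorem \ref{T1} from a result in higher degrees. Put $q:=|\FF_0|$ if $\eta$ is Hermitian and $q:=|\FF|$ otherwise. Consider the following condition, which is void when $\FF$ is infinite:
\begin{equation}\label{res}
\begin{array}{l}
m_j<q\ \text{ for all }j;\\
2m_n<q\ \text{ if $\eta$ is quadratic and }d_0=1;\\
m_{n-1}+2m_n<q\ \text{ if $\eta$ is quadratic and }d_0=0.
\end{array}
\end{equation}

\begin{MainTheo}\label{T2}
Let $\lambda$ be any partition with $s\geq1$ columns, all of length at most $n$.
\begin{enumerate}
\item If $\eta$ is Hermitian, respectively alternating, then $\dim(\varepsilon_\lambda)$ is at most $\dgl_\lambda(N)$, respectively $\dsp_\lambda(N)$. Equality holds if and only if $\max_jm_j<q$ or $s\leq q$.
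\item If $\eta$ is quadratic, $\ch(\FF)\ne2$ and \eqref{res} holds, then $\dim(\varepsilon_\lambda)=\dor_\lambda(N)$.
\item Let $\eta$ be quadratic, $\ch(\FF)=2$, and assume \eqref{res}. Let $h$ be the largest index with $m_h\geq2$, or $h=0$ if there is none. If $m_j\geq1$ for all $1\le j\leq h$, then
\begin{equation}\label{alt}
\dim(\varepsilon_\lambda)=\sum_D(-1)^{|D|}\dsp_{\lambda-2\cdot1_D}(N).
\end{equation}
Here $1_D$ is the indicator vector of $D$, and $D$ ranges over the subsets of $\{1,\dots,h\}$ for which $(\lambda_1,\lambda_2,\dots)-2\cdot1_D$ is a partition.
\end{enumerate}
\end{MainTheo}

Our last theorem replaces \eqref{old} by an equality. It also extends the Weyl-like embedding to flags and to all quadratic forms.

\begin{MainTheo}\label{T3}
Let $\eta$ be any quadratic form, let $\emptyset\neq J\subseteq\{1,\dots,n-1\}$, and let $\lambda$ be as in Theorem {\rm\ref{T1}}. Then $\varepsilon_J$ is a quotient of a projective embedding $e_J^W$ of $\cP_J$ of dimension $\dor_\lambda(N)$. If $J=\{k\}$ and $\eta$ is non-degenerate over the algebraic closure, then $e^W_J$ is the Weyl-like embedding of \cite{CGP}. In particular, $\dim(e_k^W)=\binom Nk$.
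\end{MainTheo}

\begin{remark}
We do not compute the exact dimensions in cases (a) and (b), nor the Hilbert function over finite fields beyond the ranges stated. For quadratic forms in characteristic $2$, the partitions with $m_i=0$ and $m_j\geq2$ for some $i<j$ are also left open. Such partitions do not occur in Theorem \ref{T1}.
\end{remark}

\paragraph{Structure of the paper}
Section \ref{S2} sets up the geometry over the algebraic closure. Section \ref{S3} shows that, under \eqref{res}, the points defined over $\FF$ span as much as the whole variety. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S4} and \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}. We use the one-column theorem of \cite{CGP} as an input.

\section{Preliminaries}\label{S2}

Fix $\lambda$ and put $k:=k_1$. Let $\KK$ be an algebraic closure of $\FF$ and $\oV:=V\otimes\KK$. Alternating and quadratic forms are extended to $\oV$. A tuple $(v_1,\dots,v_k)$ is \emph{rational singular} if it lies in $V^k$ and spans a totally singular subspace of $V$. An independent tuple determines the flag with $X_j=\langle v_1,\dots,v_j\rangle$, and we use the same terminology for flags.

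Let $\Fl$ be the variety of all flags $X_1<\dots<X_k$ in $\oV$ with $\dim X_j=j$, and let $\cX_j$ be its tautological bundles. For $\mu\in\mathbb Z^k$ put $L_\mu:=\bigotimes_j(\cX_j/\cX_{j-1})^{-\mu_j}$. We view a section of $L_\mu$ as a function of independent tuples, homogeneous of degree $\mu_j$ in $v_j$.

Let $\mu$ be a partition. By the standard theory of $\mathrm{GL}_N$ (see \cite{Ja}), the space $A_\mu:=H^0(\Fl,L_\mu)$ has dimension $\dgl_\mu(N)$. It is spanned by the products having one factor $\phi(v_1\wedge\dots\wedge v_j)$, with $\phi$ linear, for each column of $\mu$ of length $j$. In particular, the elements of $A_\lambda$ are polynomials on $\oV^k$ which vanish on dependent tuples.

If $\eta$ is not Hermitian, the equations
\begin{equation}\label{eqs}
B(v_i,v_j)=0\quad(1\leq i<j\leq k),\qquad Q(v_i)=0\quad(1\leq i\leq h)
\end{equation}
define a closed subscheme $\YY_h$ of $\Fl$. Here $h=0$ if $\eta$ is alternating, and $h=k$ if $\eta$ is quadratic and $\ch(\FF)\ne2$. For quadratic forms in characteristic $2$ we allow every $0\leq h\leq k$. Put
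\[\XX:=\Fl,\quad \YY_0,\quad \YY_k\qquad\text{for $\eta$ Hermitian, alternating, quadratic respectively.}\]
Let $M_\lambda$ be the image of $A_\lambda$ in $H^0(\XX,L_\lambda)$. Call $g\in A_\lambda$ \emph{spurious} if it vanishes on all rational singular tuples but not on $\XX$. The number $\dim(\varepsilon_\lambda)$ is the rank of the evaluation of $A_\lambda$ on rational singular tuples. Hence
\begin{equation}\label{basic}
\dim(\varepsilon_\lambda)\leq\dim M_\lambda,\quad\text{with equality if and only if $A_\lambda$ has no spurious element.}
\end{equation}

\subsection{Two open cells}

Choose mutually orthogonal hyperbolic pairs $(e_i,f_i)$, $1\leq i\leq k$, in $V$, with $B(e_i,f_i)=1$. Let $W$ be the orthogonal complement of their span and $\oW:=W\otimes\KK$. Write $x_i(v)$ and $y_i(v)$ for the coefficients of $e_i$ and $f_i$ in $v$, and put
\[p_j:=\det(y_b(v_a))_{a,b\leq j},\qquad p'_j:=\det(x_b(v_a))_{a,b\leq j},\qquad p^\lambda:=\prod_jp_j^{m_j}\in A_\lambda.\]
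Let $\Omega$ and $\Omega'$ be the open subsets of $\Fl$ where $p_1\cdots p_k\neq0$ and $p'_1\cdots p'_k\ne0$ respectively.

We speak of the \emph{hyperbolic case} when $\eta$ is quadratic, $k=n$ and $d_0=0$; equivalently, $Q$ vanishes on $W$. In this case $\tau$ denotes the isometry which exchanges $e_k$ with $f_k$ and fixes their orthogonal complement.

\begin{lemma}\label{geom}
The scheme $\YY_h$ is a reduced local complete intersection of pure codimension $\binom k2+h$ in $\Fl$. Both $\Omega$ and $\Omega'$ meet it in a dense subset, unless $h=k$ in the hyperbolic case. In that case $\Omega'\cup\tau\Omega'$ meets it in a dense subset.
\end{lemma}
\begin{proof}
It suffices to work with the scheme $Z_h\subseteq\oV^k$ defined by \eqref{eqs}. Call a tuple \emph{regular} if the linear forms $B(v_i,\cdot)$ are independent. Consider the equations involving $v_j$ and no later vector. Their differentials with respect to $v_j$ are $B(v_i,\cdot)$ for $i<j$, together with $B(v_j,\cdot)$ if $j\leq h$. So forgetting $v_j$ is a smooth map from regular solutions of length $j$ to regular solutions of length $j-1$. In particular, the regular locus of $Z_h$ is smooth of codimension $\binom k2+h$.

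We claim that the non-regular locus has smaller dimension. The equations do not involve the radical of the form on $\oV$, so for this claim we may assume that radical to be zero.

Suppose first that $\eta$ is alternating (put $c=0$) or that $h=k$ (put $c=1$). Then a non-regular solution is linearly dependent. The solutions of rank $r<k$ form a set of dimension at most $rN-\binom r2-cr+r(k-r)$. This is less than $kN-\binom k2-ck$, since $N\geq2k$ and the difference is
\[(k-r)\Bigl(N-c-r-\frac{k+r-1}2\Bigr)\geq N-c-2(k-1)>0.\]
If $\eta$ is quadratic and $h<k$, the non-regular locus of $Z_h$ is a closed cone, and $k-h$ homogeneous equations cut it down to that of $Z_k$. So the dimensions of the two loci differ by at most $k-h$, and the claim follows.

Every component of $Z_h$ has codimension at most $\binom k2+h$, so the regular locus is dense. Thus $Z_h$ is a generically reduced complete intersection, hence reduced.

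We prove density of $\Omega'$ by induction on the length $j$. Smooth maps are open, so it suffices to consider the fibre over a solution with $p'_1\cdots p'_{j-1}\neq0$. A vector $v_j$ orthogonal to $v_1,\dots,v_{j-1}$ is congruent modulo their span to a unique vector $v+v'$, where
\[v\in\langle e_j,f_j,\dots,e_k,f_k\rangle\oplus\oW\]
is arbitrary and $v'\in\langle f_1,\dots,f_{j-1}\rangle$ is determined by $v$. We have $p'_j=p'_{j-1}x_j(v)$, and $Q(v_j)=Q(v)$ if $j\leq h$.

The locus $x_j(v)\neq0$ is dense in the space of all $v$. It is also dense in the quadric $Q(v)=0$, unless $Q=x_jy_j$ on that space. This happens only for $j=h=k$ in the hyperbolic case. There the locus where $x_k(v)\neq0$ or $y_k(v)\neq0$ is dense, which gives $\Omega'\cup\tau\Omega'$. The statement on $\Omega$ follows by exchanging the $e_i$ with the $f_i$.
\end{proof}

Every flag in $\Omega'$ comes from a unique tuple of the form
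\begin{equation}\label{chart}
v_i=b_i+\sum_{j>i}u_{ij}b_j,\qquad b_i=e_i+w_i+\sum_ja_{ij}f_j,\qquad w_i\in\oW.
\end{equation}
The conditions for this flag to be totally singular are
\begin{equation}\label{sing}
\begin{array}{ll}
a_{ij}^\sigma+a_{ji}+B(w_i,w_j)=0&\text{(Hermitian, for tuples in $V^k$)},\\[2pt]
a_{ji}-a_{ij}+B(w_i,w_j)=0&\text{(alternating)},\\[2pt]
a_{ij}+a_{ji}+B(w_i,w_j)=0,\quad a_{ii}+Q(w_i)=0&\text{(quadratic)}.
\end{array}
\end{equation}
So $C:=\Omega'\cap\XX$ is an affine space. Its coordinates are the $u_{ij}$, the coordinates of the $w_i$, and the following $a_{ij}$: all of them if $\eta$ is Hermitian, those with $i\geq j$ if $\eta$ is alternating, and those with $i>j$ if $\eta$ is quadratic. Its origin $o$ is the flag of the spaces $E_j:=\langle e_1,\dots,e_j\rangle$. Outside the hyperbolic case $\XX$ is the closure of $C$, hence irreducible.

Put $E_j^\perp:=\{y_1=\dots=y_j=0\}$. Let $U$ be the group of the linear maps which stabilize the chain
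\[0<E_1<\dots<E_k\leq E_k^\perp<\dots<E_1^\perp<\oV,\]
act trivially on its factors and, if $\eta$ is not Hermitian, preserve $\eta$. It is a unipotent algebraic group which fixes $o$ and every $p_j$. It is normalized by the torus $T$ acting as $e_i\mapsto t_ie_i$, $f_i\mapsto t_i^{-1}f_i$ and trivially on $\oW$. Both groups stabilize $\XX$ and the schemes $\YY_h$.

Let $\xi_j\in X_j$ be the vector-valued determinant with rows $(y_1(v_a),\dots,y_{j-1}(v_a),v_a)$, $a\leq j$. It depends linearly on $v_1\wedge\dots\wedge v_j$. Moreover $y_b(\xi_j)=0$ for $b<j$, and $y_j(\xi_j)=p_j$.

\begin{lemma}\label{orbit}
The group $U$ is transitive on $\Omega\cap\XX$. If $\eta$ is quadratic and $\ch(\FF)=2$, then any flag in $\Omega\cap\YY_h$ lies in the $U$-orbit of the flag of $(f_j+\gamma_je_j)_{j\le k}$, where $\gamma_j:=Q(\xi_j)/p_j^2$.
\end{lemma}
\begin{proof}
A flag in $\Omega$ is represented by the vectors $v_j=\xi_j/p_j\in f_j+E_j^\perp$. In the Hermitian case, take the map which sends $f_j$ to $v_j$ and fixes $E_k^\perp$ pointwise.

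In the other cases the matrix $(B(e_b,v_j))$ is unitriangular. So there are vectors $e'_j\in e_j+E_{j-1}$ with $B(e'_i,v_j)=\delta_{ij}$. Put $f'_j:=v_j+\gamma_je'_j$, where $\gamma_j=0$ for a flag in $\XX$. The $(e'_j,f'_j)$ are mutually orthogonal hyperbolic pairs. Their orthogonal complement $W'$ is a complement of $E_k$ in $E_k^\perp$, so projection along $E_k$ is an isometry $\oW\to W'$. Together with $e_j\mapsto e'_j$ and $f_j\mapsto f'_j$, it defines an element of $U$ which sends $f_j+\gamma_je_j$ to $v_j$.
\end{proof}

\subsection{Sections of line bundles}

Let $G/P$ be a flag variety of a semisimple group over an algebraically closed field, and let $L,L'$ be globally generated line bundles on it. We use two theorems of Ramanan and Ramanathan \cite{RR,Ra}; see also \cite[Chapters 2 and 3]{BK}.
\begin{itemize}
\item[(F1)] If $Z$ is a reduced union of Schubert varieties in $G/P$, then $H^i(Z,L)=0$ for $i>0$ and $H^0(G/P,L)\to H^0(Z,L)$ is onto.
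\item[(F2)] The multiplication $H^0(G/P,L)\otimes H^0(G/P,L')\to H^0(G/P,L\otimes L')$ is onto.
\end{itemize}
The idea of treating a degenerate form by means of a Schubert variety appears in \cite{Mi}.

\begin{theorem}\label{coh}
Let $\eta$ be alternating or quadratic, and let $\mu$ be a partition with at most $k$ parts. If $\eta$ is quadratic and $N=2k$, assume $\mu_k>0$.
\begin{enumerate}
\item We have $H^i(\XX,L_\mu)=0$ for $i>0$. The dimension of $H^0(\XX,L_\mu)$ is $\dsp_\mu(N)$ if $\eta$ is alternating and $\dor_\mu(N)$ if $\eta$ is quadratic.
\item If $\eta$ is alternating or $\ch(\FF)\neq2$, then $A_\mu\to H^0(\XX,L_\mu)$ is onto.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\overline R$ be the radical of the form on $\oV$. Embed $\oV$ as $\overline R^\perp$ in a non-degenerate space $V'$ of dimension $N'=N+\dim\overline R$. The variety $\XX'$ attached to $V'$ is a flag variety $G/P$, or a disjoint union of two if $\eta$ is quadratic and $N'=2k$. The subscheme $\XX$ is closed, reduced and stable under a Borel subgroup fixing $\overline R$. So it is a union of Schubert varieties. By (F1), the higher cohomology vanishes and $H^0(\XX',L_\mu)\to H^0(\XX,L_\mu)$ is onto.

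By Lemma \ref{geom}, $\XX$ is the zero scheme in $\Fl$ of a regular section of $\bigwedge^2\cX_k^*$ or of $\mathrm{Sym}^2(\cX_k^*)$. The Koszul complex gives
\[\chi(\XX,L_\mu)=\sum_\Pi(-1)^{|\Pi|}\chi(\Fl,L_{\nu(\Pi)}),\qquad\nu(\Pi):=\mu-\sum_{(i,j)\in\Pi}(1_{\{i\}}+1_{\{j\}}).\]
Here $\Pi$ runs over the sets of pairs $i<j$ in the alternating case, and of pairs $i\leq j$ in the quadratic case. Moreover
\[\chi(\Fl,L_\nu)=\det\left[\binom{N-1+\nu_i-i+j}{N-1}\right]_{i,j\leq k},\]
with the binomial coefficients read as polynomials in their upper entries. Indeed, this is the Jacobi--Trudi formula when $\nu$ is a partition, and both sides are polynomials in $\nu$.

So, for each of the two types of form, $\chi(\XX,L_\mu)$ depends only on $N$, $k$ and $\mu$. We may compute it for a non-degenerate complex form, where the Borel--Weil theorem gives $\dsp_\mu(N)$ or $\dor_\mu(N)$. For a quadratic form with $N=2k$, the two components contribute the two $\mathrm{SO}_N$-constituents of the $\mathrm O_N$-module.

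This leaves alternating forms with $N$ odd. In the alternating case, each $r=\nu_i-i+j$ that occurs satisfies $r\geq2-2k>-N$. So the corresponding entry is $0$ if $r<0$ and is $\binom{N-1+r}r$ otherwise. Thus $\chi(\XX,L_\mu)$ is a polynomial in $N$ for $N\geq2k$. It agrees with the polynomial $\dsp_\mu(N)$ for even $N$, hence for all $N\geq 2k$. This proves Part 1.

For Part 2 it suffices to treat $V'$. Let $\omega_j$ be the partition with one column of length $j$. If $\XX'$ is connected, then Part 1 and \cite[Theorem 1]{CGP} show, by comparing dimensions, that the Pl\"ucker coordinates span $H^0(\XX',L_{\omega_j})$ for each $j\leq k$. Now apply (F2).

If $\XX'$ has two components, the same comparison works for $j=k$. For $j<k$, each component is a bundle of flag varieties over the connected variety of singular flags of length $j$. So the Pl\"ucker coordinates span the sections of $L_{\omega_j}$ on that component. Since $\mu_k>0$, the factor $L_{\omega_k}$ occurs in $L_\mu$, and we can take its sections to be zero on the other component. Hence (F2), applied to each component, finishes the proof.
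\end{proof}

\section{Reduction to the algebraic closure}\label{S3}

For finite $\FF$, let $\fm$ be the ideal of $o$ in $\KK[C]$, and let $\fm^{[q]}$ be the ideal generated by the $q$-th powers of its elements. It is generated by the $q$-th powers of the coordinates, whichever basis of $\oW$ is used. The next lemma is in the spirit of the Frobenius splitting criterion of Mehta and Ramanathan \cite{MR}.

\begin{lemma}\label{mono}
Let $\FF$ be finite and assume \eqref{res}. In the hyperbolic case assume that $k$ is even. Then no $p_j$ vanishes identically on $C$, and $p^\lambda\notin\fm^{[q]}$.
\end{lemma}
\begin{proof}
It suffices to prove this after setting some coordinates equal to zero. If $\eta$ is not quadratic, or in the hyperbolic case, set $w_i=0$.

In the remaining cases $\eta$ is quadratic and, as $\FF$ is perfect, the quotient of $\oW$ by its radical has dimension $\rho=2(n-k)+d_0>0$. If $\rho\geq2$, take a hyperbolic pair $e,f$ in $\oW$ and set $w_i=\alpha_ie+\beta_if$, so that $a_{ii}=-\alpha_i\beta_i$. If $\rho=1$, take $e\in\oW$ with $Q(e)=1$ and set $w_i=\alpha_ie$, so that $a_{ii}=-\alpha_i^2$.

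Let $\mathbf u$ be the upper unitriangular matrix $(u_{ij})$ and let $\mathbf a=(a_{ij})$. With $[j]=\{1,\dots,j\}$, the Cauchy--Binet formula gives
\[p_j=\sum_{|I|=j}\det\mathbf u_{[j],I}\,\det\mathbf a_{I,[j]}.\]
We extract a leading term by two successive weightings.

First give $u_{il}$ the weight $\sqrt{l-i}$ and all other variables the weight $0$. A non-zero term $\prod_{i\le j}u_{i,\pi(i)}$ has $\pi(i)\geq i$ and $\sum(\pi(i)-i)\leq j(k-j)$. By concavity its weight is at most $j\sqrt{k-j}$, with equality only if $\pi(i)=i+k-j$ for all $i$. So the part of $p_j$ of greatest weight is
\[\prod_{i\leq j}u_{i,i+k-j}\cdot\det\mathbf a_{I,[j]},\qquad I=\{k-j+1,\dots,k\}.\]

Next give $a_{li}$ the weight $-(l-i)^2$ for $l>i$, and all other free variables the weight $0$. Every monomial of the $(l,i)$-entry of $\mathbf a$ then has weight at most $-\max(l-i,0)^2$.

Let $j<k$ and $c=k-j$. In a term $\prod_ia_{\pi(i),i}$ of $\det\mathbf a_{I,[j]}$, the numbers $\pi(i)-i$ have mean $c$. We have $\max(t,0)^2\geq c^2+2c(t-c)$, with equality only for $t=c$. So the leading term of $p_j$ is, up to sign,
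\[\prod_{i\leq j}u_{i,i+k-j}\,a_{i+k-j,i}.\]
These monomials are squarefree, and distinct values of $j$ involve disjoint sets of variables.

Finally, $p_k=\det\mathbf a$. Every permutation other than the identity uses an entry below the diagonal. So, outside the hyperbolic case, the leading term of $p_k$ is $\prod_ia_{ii}$. In the hyperbolic case $\mathbf a$ is alternating, $p_k$ is the square of its Pfaffian, and the leading term is $(a_{21}a_{43}\cdots a_{k,k-1})^2$.

Leading terms are multiplicative. Hence each non-zero exponent in the leading monomial of $p^\lambda$ is some $m_j$, or is $2m_n$ (only if $\rho=1$), or is $m_{n-1}+2m_n$ (only in the hyperbolic case). All of these are less than $q$ by \eqref{res}.
\end{proof}

\begin{lemma}\label{shift}
Let $\eta$ be quadratic. Let $V'$ be the orthogonal sum of $V$ and a hyperbolic plane $\langle e_0,f_0\rangle$, and let $\lambda^+$ have columns $k_1+1,\dots,k_s+1$. If there is a spurious element for $(V,\lambda)$, then there is one for $(V',\lambda^+)$.
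\end{lemma}
\begin{proof}
Write the spurious element $g$ as a multilinear form in the Pl\"ucker vectors. Let $\theta:\bigwedge^{j+1}V'\to\bigwedge^jV$ be contraction with the $e_0$-coordinate $x_0$, followed by projection to $V$. Compose each argument of $g$ with $\theta$, obtaining $g'$.

Let $(X'_j)$ be a rational singular flag of $V'$. The space $\theta(\bigwedge^{j+1}X'_{j+1})$ is either zero or the Pl\"ucker image of the projection of $X'_{j+1}\cap\ker x_0$. These projections are nested and totally singular, so $g'$ vanishes on the flag. On the other hand, $g'(e_0,v_1,\dots,v_k)=g(v_1,\dots,v_k)$. So $g'$ is spurious.
\end{proof}

\begin{theorem}\label{rat}
Assume \eqref{res}. Then $A_\lambda$ has no spurious element, so $\dim(\varepsilon_\lambda)=\dim M_\lambda$. Outside the hyperbolic case, no non-zero element of $H^0(\XX,L_\lambda)$ vanishes on all rational singular flags.
\end{theorem}
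\begin{proof}
Condition \eqref{res} passes from $(V,\lambda)$ to $(V',\lambda^+)$. So, by Lemma \ref{shift}, we may assume that $k$ is even in the hyperbolic case.

Let $g\in H^0(\XX,L_\lambda)$ vanish on all rational singular flags. It suffices to show that every such $g$ vanishes on $C$. In the hyperbolic case this applies to $g\circ\tau$ as well, and in all cases Lemma \ref{geom} (or the irreducibility of $\Fl$) then gives $g=0$. We regard sections as polynomials on $C$ by means of \eqref{chart}.

Suppose first that $\FF$ is infinite. We show that the rational singular flags of $C$ are dense in $C$. This is clear if $\eta$ is not Hermitian, since they are all the $\FF$-points of $C$. In the Hermitian case fix $u_{ij}\in\FF$ and $w_i\in W$. By \eqref{sing}, each $a_{ii}$ ranges over a coset of the kernel of the trace, which is infinite. Each pair $(a_{ij},a_{ji})$ with $i>j$ ranges over a translate of $\{(t,-t^\sigma):t\in\FF\}$. This set is the $\FF_0$-span of a basis of $\KK^2$, hence dense in $\KK^2$. These choices are independent, so density follows.

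Now let $\FF$ be finite, and suppose that $g$ is non-zero on $C$. Let $\Gamma\subseteq\KK[C]$ be the image of $H^0(\XX,L_\lambda)$. Choose integers $c_1>\dots>c_k>0$ and grade $\KK[C]$ by
\[\deg u_{ij}=c_i-c_j,\qquad\deg w_i=c_i,\qquad\deg a_{ij}=c_i+c_j.\]
These degrees are positive. The grading is induced by the subgroup $t_i=t^{-c_i}$ of $T$, so $\Gamma$ is a graded subspace. In particular, the top homogeneous component $g^*$ of $g$ lies in $\Gamma$.

We claim that $g^*\in\fm^{[q]}$. The following polynomials, one for each coordinate, vanish on the rational singular flags of $C$. If $\eta$ is not Hermitian, take $z^q-z$ for each coordinate $z$. If $\eta$ is Hermitian, take $z^{q^2}-z$ when $z$ is some $u_{ij}$ or a coordinate of some $w_i$, and take
\[a_{ij}^q+a_{ji}+B(w_i,w_j)\qquad(1\le i,j\le k).\]
Here $B(w_i,w_j)$ is written as a polynomial of degree $q$ in $w_i$ and of degree $1$ in $w_j$.

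The top components of these polynomials are $z^q$, $z^{q^2}$ and $a_{ij}^q$ respectively. They generate an ideal $\mathfrak a\subseteq\fm^{[q]}$ whose colength is the number of rational singular flags in $C$. In the Hermitian case this uses the fact that \eqref{sing} has $q^{k^2}$ solutions $(a_{ij})$ for given $w_i\in W$. The vanishing ideal of this finite set has the same colength as its ideal of top components. The latter contains $\mathfrak a$, hence equals $\mathfrak a$. This proves the claim.

Let $\XX^+$ be the closure of $C$. It is the only component of $\XX$ through $o$, so $U$ stabilizes it. Thus $U$ acts on $\Gamma$, which is the space of restrictions of sections to $\XX^+$. The subspace $\Gamma\cap\fm^{[q]}$ consists of the elements whose germ at $o$ lies in $\fm^{[q]}L_\lambda$. This condition does not depend on coordinates, and $U$ fixes $o$. So the subspace is $U$-stable.

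It contains $g^*\ne0$, and $U$ is unipotent, so it contains a non-zero $U$-fixed vector. By Lemmas \ref{orbit} and \ref{mono}, $\Omega\cap\XX^+$ is a dense $U$-orbit in $\XX^+$. Hence this fixed vector is a scalar multiple of $p^\lambda$, contradicting Lemma \ref{mono}.
\end{proof}

\section{Hermitian and symplectic $J$-Grassmannians}\label{S4}

In this section $\eta$ is Hermitian or alternating; in the alternating case put $\sigma=\mathrm{id}$. In the Hermitian case $M_\lambda=A_\lambda$ has dimension $\dgl_\lambda(N)$. In the alternating case $\dim M_\lambda=\dsp_\lambda(N)$ by Theorem \ref{coh}.

Theorem \ref{rat} therefore gives equality in Part 1 of Theorem \ref{T2} when $\max m_j<q$. Since $q\geq2$, this proves Parts 1 and 2 of Theorem \ref{T1}. In view of \eqref{basic}, the next two lemmas complete the proof of Part 1 of Theorem \ref{T2}. In both of them $\FF$ is finite.

\begin{lemma}
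If $\lambda$ consists of $q$ columns of length $k$, then $A_\lambda$ has no spurious element.
\end{lemma}
\begin{proof}
The elements of $A_\lambda$ are forms of degree $q$ in $v_1\wedge\dots\wedge v_k$. Let $I$ be the space of those which vanish on rational singular tuples. For a singular $w\in V$ and $t\in\KK$, define $T_w(t)v:=v+tB(w,v)w$, where $B(w,\cdot)$ is extended linearly to $\oV$. These maps stabilize $\XX$.

They also stabilize $I$. Indeed, let $g\in I$ and let $X$ be a totally singular $k$-subspace of $V$. If $X\subseteq w^\perp$, then $T_w(t)$ fixes $X$ pointwise. Otherwise, choose a basis of $X$ with $v_1,\dots,v_{k-1}\in w^\perp$ and $B(w,v_k)=1$. The binary form $g(v_1,\dots,v_{k-1},av_k+bw)$ has degree $q$ and vanishes at the $q+1$ singular points of the hyperbolic plane $\langle v_k,w\rangle$. So it is zero, and $g$ vanishes at $T_w(t)X$.

It follows that $I$ vanishes at all subspaces $T_{z_1}(t_1)\cdots T_{z_r}(t_r)E_k$ with $z_1,\dots,z_r\in V$ singular. Near $E_k$, the image of $\XX$ in the Grassmannian is the affine space of the subspaces $\langle b_1,\dots,b_k\rangle$ of \eqref{chart}. Its tangent space at $E_k$ consists of all $(w_i,a_{ij})$, with $(a_{ij})$ symmetric in the alternating case.

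For any $0\ne\beta\in\FF^k$ and $z\in W$, there is a singular vector $w\equiv\sum\beta_jf_j+z$ modulo $E_k$. The velocity of $T_w(t)E_k$ at $t=0$ is $\pm(\beta_i^\sigma z,\ \beta_i^\sigma\beta_j)$. The matrices $(\beta_i^\sigma\beta_j)$ span over $\KK$ all matrices in the Hermitian case, and all symmetric matrices in the alternating case. Since $z$ is arbitrary, the velocities span the tangent space.

So, for suitable $z_1,\dots,z_r$, the map $(t_i)\mapsto T_{z_1}(t_1)\cdots T_{z_r}(t_r)E_k$ has surjective differential at $0$. It is therefore dominant, and $I$ vanishes on $\XX$.
\end{proof}

\begin{lemma}
If $s>q$ and $m_j\geq q$ for some $j$, then $A_\lambda$ has a spurious element.
\end{lemma}
\begin{proof}
Set aside $q$ columns of length $j$, and let $l$ be the length of a further column. Let $(B_{ab})$ be the Gram matrix of $B$ in a basis of $V$, and put
\[g:=\sum_{a,b}B_{ab}\,(\xi_j)_a^q\,(\xi_l)_b.\]
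On a rational singular tuple $g=B(\xi_j,\xi_l)=0$.

Take $v_j=f_j+te_l$, $v_l=f_l+te_j$, and $v_i=f_i$ for $i\neq j,l$. This tuple defines a point of $\XX$, and the value of $g$ on it is $t^q\pm t$. This is non-zero for suitable $t\in\KK$. Multiplying $g$ by one factor $p_i$ for each remaining column of length $i$ gives a spurious element.
\end{proof}

\section{Orthogonal $J$-Grassmannians}\label{S5}

From now on $\eta=Q$ is quadratic. If $\ch(\FF)\neq2$, then $\dim M_\lambda=\dor_\lambda(N)$ by Theorem \ref{coh}. Together with Theorem \ref{rat}, this proves Part 2 of Theorem \ref{T2}.

\subsection{The case of even characteristic}

Let $\ch(\FF)=2$. We have a chain $\XX=\YY_k\subset\dots\subset\YY_0$, where $\YY_0$ is the variety attached to the alternating form $B$. The key step is that the last equations of this chain are invisible to $A_\lambda$ when the long columns of $\lambda$ are distinct.

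\begin{lemma}\label{inj}
Let $0\leq h\leq k$ and suppose that $m_j\leq1$ for all $j>h$. Then an element of $A_\lambda$ which vanishes on $\XX$ also vanishes on $\YY_h$.
\end{lemma}
\begin{proof}
We may assume $h<k$. Restrict to $\YY_h$ the elements of $A_\lambda$ which vanish on $\XX$, and suppose that the resulting space is non-zero. It is stable under $U$ and $T$. So it contains a non-zero $U$-fixed $T$-eigenvector $g$. Put
\[G(z_{h+1},\dots,z_k):=g(f_1,\dots,f_h,f_{h+1}+z_{h+1}e_{h+1},\dots,f_k+z_ke_k).\]
By Lemma \ref{orbit}, $g=p^\lambda\,G(\gamma_{h+1},\dots,\gamma_k)$ on the dense set $\Omega\cap\YY_h$. In particular $G\ne0$. The torus multiplies $z_j$ by $t_j^2$, so $G$ is a scalar multiple of a monomial. After rescaling, $G=\prod_jz_j^{r_j}$, where we put $r_j=0$ for $j\leq h$. Clearing denominators and using density, we obtain
\begin{equation}\label{pole}
g\prod_{r_j>0}p_j^{2r_j-m_j}=\prod_{r_j=0}p_j^{m_j}\prod_{r_j>0}Q(\xi_j)^{r_j}\qquad\text{on }\YY_h.
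\end{equation}
By hypothesis, all exponents on the left are positive.

Suppose that $r_i>0$ for some $i$ with $h<i<k$. In the tuple
\[(f_1,\dots,f_h,f_{h+1}+e_{h+1},\dots,f_k+e_k)\]
exchange the entries in positions $i$ and $i+1$. The result defines a point of $\YY_h$, at which $p_i=0$ and $p_j=1$ for $j\ne i$. Moreover $\xi_i=f_{i+1}+e_{i+1}$, and $\xi_j=f_j+e_j$ for all other $j>h$. So $Q(\xi_j)=1$ for all $j>h$, and \eqref{pole} reads $0=1$. This is a contradiction.

Thus $G=z_k^{r_k}$, and $g(f_1,\dots,f_{k-1},f_k+e_k)=1$. But $m_k=1$, so $g$ is linear in its last argument. It vanishes on the singular tuples $(f_1,\dots,f_{k-1},f_k)$ and $(f_1,\dots,f_{k-1},e_k)$. This is again a contradiction.
\end{proof}

\begin{theorem}\label{even}
Let $h$ be the largest index with $m_h\geq2$, or $h=0$ if there is none. Suppose that $m_j\geq1$ for all $1\le j\leq h$. Then $\dim M_\lambda$ equals the right-hand side of \eqref{alt}.
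\end{theorem}
\begin{proof}
On $\YY_0$ the form $Q$ is additive on $\cX_h$. So it is a section of the dual of the Frobenius pull-back $\cX_h^{(2)}$. Its zero scheme is $\YY_h$, and the section is regular by Lemma \ref{geom}. The Koszul complex therefore resolves $L_\lambda|_{\YY_h}$ by the bundles $\bigwedge^i\cX_h^{(2)}\otimes L_\lambda$ on $\YY_0$. The $i$-th of these is filtered by the line bundles $L_\mu$ with
\[\mu=\lambda-2\cdot1_D,\qquad D\subseteq\{1,\dots,h\},\quad|D|=i.\]

Put $\mu_{k+1}=0$. Our hypotheses give $\mu_j-\mu_{j+1}\geq0$ for $j\geq h$, and $\mu_j-\mu_{j+1}\geq-1$ for $j<h$. If $\mu$ is a partition, apply Theorem \ref{coh} to $B$: the bundle $L_\mu$ has no higher cohomology on $\YY_0$, and its sections have dimension $\dsp_\mu(N)$.

Otherwise $\mu_j-\mu_{j+1}=-1$ for some $j<h\leq k$. Forgetting $X_j$ makes $\YY_0$ a bundle of projective lines, on whose fibres $L_\mu$ has degree $-1$. So all cohomology of $L_\mu$ vanishes.

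Thus no term of the resolution has higher cohomology, and taking global sections preserves exactness. Hence $H^0(\YY_0,L_\lambda)\to H^0(\YY_h,L_\lambda)$ is onto, and the dimension of the target is the right-hand side of \eqref{alt}. By Theorem \ref{coh}, $A_\lambda$ maps onto $H^0(\YY_0,L_\lambda)$, hence onto $H^0(\YY_h,L_\lambda)$. By Lemma \ref{inj}, the latter space is isomorphic to $M_\lambda$.
\end{proof}

Theorems \ref{rat} and \ref{even} prove Part 3 of Theorem \ref{T2}.

\subsection{End of the proof of Theorem \ref{T1}}

Let $\lambda$ have distinct columns. We have shown that $\dim M_\lambda$ is $\dor_\lambda(N)$ if $\ch(\FF)\neq2$, and $\dsp_\lambda(N)$ if $\ch(\FF)=2$. In characteristic $2$ the span for $Q$ is contained in the span for $B$, so the two coincide when their dimensions do. By \eqref{basic}, it remains to show that spurious elements exist precisely in cases (a) and (b).

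Condition \eqref{res} fails only if $n\in J$ and one of the following holds: $\FF=\FF_2$ and $d_0\leq1$; or $\FF=\FF_3$, $d_0=0$ and $n-1\in J$. The case $J=\{n\}$ is covered by \cite[Theorem 1]{CGP}. The three lemmas below treat the remaining cases. In all of them $k=n$.

\begin{lemma}
If $\FF=\FF_3$, $d_0=0$, $n=2$ and $J=\{1,2\}$, there is no spurious element.
\end{lemma}
\begin{proof}
Write $V=(\FF^2\otimes\FF^2)\oplus R$, with the determinant as $Q$. Over $\FF$ and over $\KK$, the singular pairs are those of the form $(x\otimes a_1+r_1,\,x\otimes a_2+r_2)$, with $r_1,r_2$ in the radical, and those obtained from them by exchanging the tensor factors.

Let $g\in A_\lambda$ vanish on rational singular pairs, and substitute either expression in $g$. We get a polynomial of degree $2$ in $(a_1,r_1)$ and of degree $1$ in $(a_2,r_2)$. Its coefficients are binary forms in $x$ of degree at most $3$. All exponents of the variables $a_i,r_i$ are less than $3$, so each coefficient vanishes on $\FF_3^2$. Having four projective zeros, each coefficient is zero. So $g$ vanishes on $\XX$.
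\end{proof}

To construct spurious elements for a type $J$ containing $n$, it suffices to do so for a subset of $J$ containing $n$. Indeed, take a point of $\XX$ where the given element is non-zero, and multiply by Pl\"ucker coordinates of the missing members which are non-zero at that point.

\begin{lemma}
In case {\rm(a)} there is a spurious element.
\end{lemma}
\begin{proof}
We may assume $J=\{j,n\}$ with $j<n$. We have $Q=\sum x_iy_i+z^2$, where $z$ is a linear form vanishing on all $e_i$ and $f_i$, and $z=0$ if $d_0=0$. Let $P_0$ be the Pl\"ucker coordinate $x_1\wedge\dots\wedge x_n$. Let $P_i$ be obtained from it by replacing $x_i$ with $y_i$. We claim that for every totally singular $n$-subspace $X$ and every $v\in X$,
\begin{equation}\label{spin}
z(v)^2P_0(X)+\sum_ix_i(v)^2P_i(X)=0.
\end{equation}
For $X=\langle b_1,\dots,b_n\rangle$ as in \eqref{chart}, we have $P_0=1$, $P_i=a_{ii}=z(b_i)^2$ and $v=\sum x_i(v)b_i$. So \eqref{spin} holds on $C$. If $d_0=1$, it holds everywhere by density. A space with $d_0=0$ is the hyperplane $z=0$ of a space with $d_0=1$, so the claim holds there too.

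Let $\xi\in X_j$ be the contraction of $v_1\wedge\dots\wedge v_j$ with $x_3\wedge\dots\wedge x_{j+1}$; for $j=1$ this means $\xi=v_1$. Put
\[g:=z(\xi)P_0+\sum_ix_i(\xi)P_i\in A_\lambda.\]
Since $t^2=t$ on $\FF_2$, identity \eqref{spin} shows that $g$ vanishes on rational singular tuples. On the singular tuple $(e_1+te_2,e_3,\dots,e_n,tf_1+f_2)$ we have $\xi=e_1+te_2$, $P_1=t^2$ and $P_2=1$. So $g=t^2+t$ there, which is non-zero for $t\in\KK\setminus\FF_2$.
\end{proof}

\begin{lemma}
In case {\rm(b)} there is a spurious element.
\end{lemma}
\begin{proof}
We may assume $J=\{n-1,n\}$. Spurious elements pull back along $V\to V/R$, so we may assume $d=0$. By Lemma \ref{shift}, we may assume $n=3$.

Now $V=\bigwedge^2\FF^4$ with the Klein quadric, and $\XX$ is a disjoint union of two copies of the variety of complete flags of $\KK^4$. On one copy $X_3=x\wedge\KK^4$ and $X_2=x\wedge\ker y$, where $x$ is a vector and $y$ a covector with $\sum x_iy_i=0$. Their Pl\"ucker line bundles have bidegrees $(2,0)$ and $(1,1)$ in $(x,y)$. So $L_\lambda$ has bidegree $(3,1)$.

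Take the section equal to $\sum x_i^3y_i$ on this copy and to zero on the other. It is non-zero, and it vanishes at all $\FF_3$-points. By Part 2 of Theorem \ref{coh}, it comes from $A_\lambda$.
\end{proof}

This completes the proof of Theorem \ref{T1}.

\section{Weyl-like embeddings}\label{S6}

We now prove Theorem \ref{T3}. Here $k=\max J<n$ and all $m_j\leq1$. So \eqref{res} holds, and we are not in the hyperbolic case.

Equations \eqref{eqs} with $h=k$ define a projective scheme $\XX_\FF$ over $\FF$, whose extension to $\KK$ is $\XX$. Put
\[V_J^W:=H^0(\XX_\FF,L_\lambda)^*.\]
By flat base change and Theorem \ref{coh}, this $\FF$-space has dimension $\dor_\lambda(N)$. Evaluation at an independent rational singular tuple $v$ is a vector $\mathrm{ev}_v\in V_J^W$. By Theorem \ref{rat}, these vectors span $V_J^W$.

The point $\langle\mathrm{ev}_v\rangle$ depends only on the $J$-flag determined by $v$. Indeed, the flags of length $k$ which refine a given $J$-flag form a product of flag varieties, on which $L_\lambda$ is trivial. We thus obtain a map $e_J^W:\cP_J\to\PG(V_J^W)$.

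The transpose of the natural map $\bigotimes_{j\in J}(\bigwedge^jV)^*\to H^0(\XX_\FF,L_\lambda)$ is a linear map $\varphi$ satisfying
\begin{equation}\label{phi}
\varphi(\mathrm{ev}_v)=\bigotimes_{j\in J}v_1\wedge\dots\wedge v_j.
\end{equation}
So $\varphi\circ e_J^W=\varepsilon_J$, and $e_J^W$ is injective.

A line of $\cP_J$ lifts to the set of $\FF$-points of a projective line in $\XX_\FF$ along which only one member $X_j$, $j\in J$, varies. On this line $L_\lambda$ has degree $m_j=1$, so all sections restrict to linear forms. Being injective, $e_J^W$ therefore maps the line onto a line of $\PG(V_J^W)$. Hence $e_J^W$ is a projective embedding of dimension $\dor_\lambda(N)$ which covers $\varepsilon_J$.

Finally, let $J=\{k\}$ and let $Q$ be non-degenerate over $\KK$. We recall the construction in \cite{CGP}. Over a splitting field $\widehat\FF$, the Weyl embedding of the $k$-Grassmannian maps to the Grassmann embedding through a linear map $\widehat\varphi$, unique up to a scalar. For an independent rational singular tuple $v$, the vector $v_1\wedge\dots\wedge v_k$ has a unique preimage under $\widehat\varphi$ in the corresponding point of the Weyl embedding. The Weyl-like embedding is formed by these preimages, inside their $\FF$-span.

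The Weyl module is the dual of the space of sections of the corresponding line bundle on the flag variety \cite[II.2.13]{Ja}. Thus it is $V_J^W\otimes\widehat\FF$, and the orbit of its highest weight line is given by evaluation. So we may take $\widehat\varphi=\varphi\otimes1$. By \eqref{phi}, the preimages just described are the vectors $\mathrm{ev}_v$, and their $\FF$-span is $V_J^W$. Therefore $e_J^W$ is the Weyl-like embedding, and its dimension is $\dor_\lambda(N)=\binom Nk$. \qed

\end{document}
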